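\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary count of algebraic values of Weierstrass $\sigma$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complex lattice whose reduced period ratio has imaginary part at most $1.9$. When the invariants are algebraic, Boxall, Chalebgwa and Jones bounded the number of algebraic points of degree at most $d$ and height at most $H$ on the whole graph of its $\sigma$-function. They did the same for algebraic periods, with the lattice points excluded. We give short proofs of both theorems, with somewhat better bounds. The results of Masser, of Besson and of David and Hirata-Kohno on which the original proofs rest are not needed. Our tools are the box principle, Liouville's inequality, Jensen's formula and a Wronskian.
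\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $\Omega=\Z\omega_1+\Z\omega_2$ in $\C$, with the basis chosen so that $\tau=\omega_2/\omega_1$ satisfies $\Im\tau>0$, $|\tau|\ge1$ and $|\Re\tau|\le\frac12$. With $\Omega^*=\Omega\setminus\{0\}$, its $\sigma$-function and invariants are
\[
\sigma(z)=z\prod_{\omega\in\Omega^*}\Bigl(1-\frac z\omega\Bigr)\exp\Bigl(\frac z\omega+\frac{z^2}{2\omega^2}\Bigr),\qquad
g_2=60\sum_{\omega\in\Omega^*}\omega^{-4},\qquad g_3=140\sum_{\omega\in\Omega^*}\omega^{-6}.
\]
Let $H(\alpha)$ denote the absolute multiplicative height of an algebraic number $\alpha$. We count those $z\in\C$ for which $z$ and $\sigma(z)$ are algebraic and
\begin{equation}\label{count}
[\Q(z,\sigma(z)):\Q]\le d,\qquad \max\{H(z),H(\sigma(z))\}\le H.
\end{equation}

\begin{thm}\label{periods}
Let $\omega_1$ and $\omega_2$ be algebraic, with $\Im\tau\le1.9$. For $d\ge1$ and $H\ge e$, the number of $z\notin\Omega$ satisfying \eqref{count} is at most
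\[
c\,d^4(\log d+\log H)^2,
\]
where $c$ is effective and depends only on $\Omega$.
\end{thm}

If it is the invariants that are algebraic, no points need be left out.

\begin{thm}\label{invariants}
Let $g_2$ and $g_3$ be algebraic, with $\Im\tau\le1.9$. For $d\ge1$ and $H\ge e$, the number of $z\in\C$ satisfying \eqref{count} is at most
\[
c\bigl(d^{20}+d^8(\log H)^2\bigr),
\]
where $c$ is effective and depends only on $\Omega$.
\end{thm}

These imply Theorems 1.1 and 1.2 of Boxall, Chalebgwa and Jones \cite{BCJ}. Under the same hypotheses on $\Omega$, and for $d\ge e$ and $H\ge e^e$, their bounds are respectively
\[
c\,d^6(\log d)(\log H)^2\log\log H\quad\text{and}\quad c\,d^{20}(\log d)^5(\log H)^2\log\log H.
\]
Our main aim, however, is a simpler proof.

Counting problems of this kind originate with Bombieri and Pila \cite{BP}. Masser \cite{Masser} obtained a bound polynomial in $d$ and $\log H$ for a compact piece of the graph of the Riemann zeta function. Besson \cite{Besson} treated $\sigma$ on a disk, and Boxall and Jones \cite{BJ} treated entire functions of finite order and positive lower order, also on a disk. The passage to the whole graph of $\sigma$ is due to \cite{BCJ}. Later, Sena and Senthil Kumar \cite{SS} gave bounds on certain unbounded regions when the ratio of the quasi-periods is real.

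The proof in \cite{BCJ} quotes three substantial results: Masser's construction of an algebraic curve through the points to be counted, Besson's zero estimate for $\sigma$, and the lower bound of David and Hirata-Kohno \cite{DH} for linear forms in elliptic logarithms. The last is used with explicit dependence on a varying period. We avoid all three by means of the following observations.

First, $P(z,\sigma(z))$ agrees with the polynomial $P(z,0)$ on $\Omega$. When $P$ has integer coefficients, this supplies a good centre for Jensen's formula, and the zero estimate takes a few lines. Second, outside a modest disk there is at most one of our points near each lattice point, so that there we can simply count lattice points. Third, we estimate the distance from our points to $\Omega$ from below as well as from above. As a result, a line through the origin cannot carry many distant points, and we need only a crude transcendence measure for a fixed period. We prove such a measure in full, using the same auxiliary polynomial lemma as for the count in a disk.

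Several ingredients are borrowed, although all are proved here. The quadratic form in \S2 appears in \cite{Besson,BCJ}. Lemma \ref{aux} is a version of Waldschmidt's auxiliary function \cite{W81}. Jensen's formula is used for the same purpose in \cite{BJ} and \cite[\S5]{BCJ}, but centred at a point of maximum modulus, which gives a weaker bound. The bound for $|z|$ in the proof of Theorem \ref{periods} and the first half of the proof of Proposition \ref{far} follow Propositions 3.6 and 4.2 of \cite{BCJ}. Lemma \ref{wronskian} is a Wronskian argument in the tradition of Siegel and Shidlovsky; for general multiplicity estimates see \cite{BM}. Proposition \ref{measure} is a quantitative form of a theorem of Schneider \cite{Schneider}, of which much sharper forms are known \cite{Reyssat,DH}.

From now on $\Im\tau\le1.9$ and $h=\log H$, and we assume, as we may, that $d$ is an integer. Constants, including those implied by $O$ and $\ll$, are effective and depend only on $\Omega$ unless we say otherwise. The size of $\sigma$ is determined in \S2, and the two theorems are proved in \S3 and \S4. In \S5 we note what is gained by quoting a sharper transcendence measure.

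\section{Growth}

\begin{prop}\label{growth}
There is a real quadratic form $Q$ on $\C$, with $|z|^2\ll Q(z)\ll|z|^2$, such that
\[
\log|\sigma(z)|=Q(z)+\log\dist(z,\Omega)+O(1)\qquad\text{for all }z\notin\Omega.
\]
\end{prop}

\begin{proof}
By homogeneity we may take $\omega_1=1$. Put $y=\Im\tau\ge\sqrt3/2$ and $q=e^{2\pi i\tau}$. Classically (see \cite[Chapter 18]{Lang}), $\sigma(z+\omega)=\pm\sigma(z)e^{\eta(\omega)(z+\omega/2)}$ for $\omega\in\Omega$, where $\eta$ is additive and
\[
\eta(1)=\frac{\pi^2}3E_2,\qquad \eta(\tau)=\tau\eta(1)-2\pi i,\qquad E_2=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n}.
\]
Thus $\eta(\omega)=\eta(1)\omega-2\pi i(\Im\omega)/y$, and the form
\[
Q(z)=\frac{\pi^2}6\Re(E_2z^2)+\frac\pi y(\Im z)^2
\]
satisfies $Q(z+\omega)-Q(z)=\Re\bigl(\eta(\omega)(z+\omega/2)\bigr)$. So $\log|\sigma|-Q$ is periodic, and it is enough to prove the formula when $\dist(z,\Omega)=|z|$. In that case $z$ is bounded and $|1-z/\omega|\ge\frac12$ for all $\omega\in\Omega^*$, so the product defining $\sigma$ gives $\log|\sigma(z)/z|=O(1)$, as required.

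To see that $Q$ is positive definite, note that
\[
\frac6{\pi^2}Q(z)\ge(\Re z)^2+\Bigl(\frac6{\pi y}-1\Bigr)(\Im z)^2-|E_2-1|\,|z|^2,\qquad |E_2-1|\le\frac{24|q|}{(1-|q|)^3}.
\]
For $\sqrt3/2\le y\le1.5$ we have $|E_2-1|<0.11$ and $\frac6{\pi y}-1>0.27$. For $1.5\le y\le1.9$ we have $|E_2-1|<0.002$ and $\frac6{\pi y}-1>0.005$.
\end{proof}

\section{When the periods are algebraic}

Here we prove Theorem \ref{periods}. The algebraicity of the periods is used only in the last proof of the section, so everything before it is available in \S4.

Write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$. Suppose that $P\in\Z[X_1,\dots,X_r]$ has degree at most $L_i$ in $X_i$, that $\alpha_1,\dots,\alpha_r$ lie in a number field of degree at most $D$, and that $\beta=P(\alpha_1,\dots,\alpha_r)\ne0$. Then
\[
H(\beta)\le\|P\|\prod_iH(\alpha_i)^{L_i}\qquad\text{and}\qquad\bigl|\log|\beta|\bigr|\le D\log H(\beta)
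\]
(see \cite[Chapter 3]{WBook}). We refer to these standard facts as Liouville's inequality.

\begin{lem}\label{aux}
Let $u$ and $v$ be nonzero entire functions with $|u(z)|,|v(z)|\le e^{b(1+|z|^2)}$. There is an effective $C\ge1$, depending only on $b$, with the following property. For every $R\ge1$ and every integer $L\ge CR^2$ there is a nonzero $P\in\Z[X,Y]$, of degree less than $L$ in each variable and with $\|P\|\le L^2e^{CR^4}$, such that the entire function $F(z)=v(z)^LP(z,u(z)/v(z))$ satisfies
\[
|F(z)|\le e^{-LR^2}\qquad\text{for }|z|\le R.
\]
\end{lem}

\begin{proof}
Put $U=LR^2\ge CR^4$. There are at least $e^{CR^4L^2}=e^{CU^2}$ polynomials of degree less than $L$ in each variable with integer coefficients in $[0,e^{CR^4}]$. For each of them $|F(z)|\le e^{aU}$ on $|z|\le eR$, where $a>0$ depends only on $b$. Writing $F(Rz)=\sum c_nz^n$, we have $|c_n|\le e^{aU-n}$ by Cauchy's inequality.

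Let $K=\lceil(a+3)U\rceil$, so that $\sum_{n\ge K}|c_n|\le2e^{-3U}$. Cover the disk $|w|\le e^{aU}$ by $e^{O(U)}$ squares of diameter $e^{-3U}/K$. This sorts the vectors $(c_0,\dots,c_{K-1})$ into $e^{O(U^2)}$ boxes, the implied constants depending only on $b$. If $C$ is large then two polynomials fall in the same box. For their difference we have $|F(z)|\le e^{-3U}+4e^{-3U}\le e^{-U}$ on $|z|\le R$.
\end{proof}

Let $\cS$ be the set of $z\notin\Omega$ satisfying \eqref{count}.

\begin{prop}\label{disk}
If $R\ge\sqrt{dh}$ then $\cS$ has $O(d^2R^4)$ points in the disk $|z|\le R$.
\end{prop}

\begin{proof}
Replacing $R$ by $3R$, we may assume $R^2\ge8dh$. Apply Lemma \ref{aux} with $u=\sigma$, $v=1$ and $L=\lceil4CdR^2\rceil$. Let $z\in\cS$ with $|z|\le R$. If $P(z,\sigma(z))$ were nonzero, Liouville's inequality would give
\[
\log|P(z,\sigma(z))|\ge-d(CR^4+2\log L+2Lh)\ge-d(CR^4+4Lh)\ge-\tfrac34LR^2,
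\]
contrary to the lemma. So $P(z,\sigma(z))=0$. Since $\sigma(z)\ne0$, this remains true when we divide $P$ by the largest power of $Y$ that divides it. We may therefore assume $P(X,0)\ne0$, and it suffices to count the zeroes of $F(z)=P(z,\sigma(z))$ in $|z|\le R$.

The integer polynomial $P(X,0)$ has fewer than $L$ roots, and each is within distance $1$ of $O(1)$ lattice points. Hence some $\omega\in\Omega$ with $|\omega|\ll\sqrt L$ is at distance at least $1$ from every root, and then
\[
|F(\omega)|=|P(\omega,0)|\ge1.
\]
Put $\rho=R+|\omega|\ll\sqrt L$. On the circle $|z-\omega|=e\rho$ we have $|\sigma(z)|\le e^{O(L)}$, and so $|F(z)|\le e^{O(L^2)}$. By Jensen's formula, $F$ has $O(L^2)=O(d^2R^4)$ zeroes in the disk $|z-\omega|\le\rho$, which contains the disk $|z|\le R$.
\end{proof}

For each $z\in\cS$ choose a nearest lattice point $\omega=m\omega_1+n\omega_2$. Liouville's inequality gives $\bigl|\log|\sigma(z)|\bigr|\le dh$ and $\log|z|\le dh$. The first of these, with Proposition \ref{growth}, shows that
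\begin{equation}\label{key}
\log|z-\omega|=-Q(z)+O(dh),
\end{equation}
and the second shows that
\begin{equation}\label{coords}
\log(1+|m|+|n|)\ll\log(2+|z|)\ll dh.
\end{equation}

\begin{proof}[Proof of Theorem \ref{periods}]
Let $z\in\cS$. Apply Liouville's inequality to the nonzero number $z-m\omega_1-n\omega_2$ and compare with \eqref{key}. This gives
\[
|z|^2\ll dh+d\log(2+|z|).
\]
By \eqref{coords} we get $|z|^2\ll d^2h$, and substituting this on the right yields $|z|^2\ll d(h+\log d)$. The theorem now follows from Proposition \ref{disk}.
\end{proof}

\section{When the invariants are algebraic}

We now assume that $g_2$ and $g_3$ are algebraic, and prove Theorem \ref{invariants}. Let $\wp$ be the Weierstrass elliptic function of $\Omega$ and put $f(t)=\wp(t+\omega_1/2)$. Modulo $\Omega$ this function has a single pole, of order two, and it satisfies $f''=6f^2-g_2/2$. Moreover $f'(0)=0$, and $f(0)$ is algebraic, being a root of $4Y^3-g_2Y-g_3$. Given $P\in\C[X,Y]$ and $x\in\C$, we write
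\[
F_x(t)=P(x+t,f(t)).
\]

\begin{lem}\label{wronskian}
Let $1\le N\le L$ be integers and let $P\ne0$ have degree less than $L$ in each variable. Then there are fewer than $N$ numbers $x$ for which $F_x$ vanishes at $0$ to order greater than $4L^2/N$.
\end{lem}

\begin{proof}
Let $\ell=1+\deg_XP\le L$. By Taylor's formula $F_x=\sum_{i<\ell}x^iG_i$, where $G_i(t)=\frac1{i!}(\partial_X^iP)(t,f(t))$. The polynomials $\partial_X^iP$ have distinct degrees in $X$ and $f$ is a transcendental function, so the $G_i$ are linearly independent. Their Wronskian $W$ is therefore not identically zero. For distinct $x_1,\dots,x_\ell$ we have
\begin{equation}\label{wr}
\det\bigl(F_{x_j}^{(i-1)}(t)\bigr)_{1\le i,j\le\ell}=W(t)\prod_{i<j}(x_j-x_i).
\end{equation}
If $\omega\in\Omega$ then $F_x(t+\omega)=F_{x+\omega}(t)$, and adding $\omega$ to every $x_j$ does not change the product in \eqref{wr}. So $W$ is elliptic. At the pole of $f$ each entry of the determinant has a pole of order at most $3L$. Hence $W$ has at most $3L\ell$ poles modulo $\Omega$, counted with multiplicity, and so at most $3L\ell$ zeroes.

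Suppose there are $N$ numbers $x$ as in the statement. We can include $\min\{N,\ell\}\ge N\ell/L$ of them among the $x_j$. Each corresponding column vanishes at $0$ to order greater than $4L^2/N-L\ge3L^2/N$, and the other columns are holomorphic there. So $W$ vanishes at $0$ to order greater than $3L\ell$, a contradiction.
\end{proof}

Together with Lemma \ref{aux}, this gives the transcendence measure we need.

\begin{prop}\label{measure}
For each $\omega\in\Omega^*$ there is an effective $c_\omega>0$ such that
\[
|\alpha-\omega|\ge\exp\bigl(-c_\omega(D^{10}+D^3k^2)\bigr)
\]
whenever $D,k\ge1$ and $\alpha$ is algebraic of degree at most $D$ with $\log H(\alpha)\le k$. In particular, $\omega$ is transcendental.
\end{prop}

\begin{proof}
We may assume that $D$ is an integer. Let $\lambda$ be a large integer. In this proof implied constants may depend on $\omega$, but not on $\lambda$. Set
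\[
N=\bigl\lceil\lambda^2(D^{9/4}+\sqrt{Dk})\bigr\rceil,\qquad L=\lambda DN^2,\qquad T=4L^2/N,\qquad U=LN^2.
\]
Our error terms will be measured by $B=N^4+T\log N+Lk$. Since $\lambda D^2\le N^{8/9}$, we have $4L\le T\le4N^5$ and
\begin{equation}\label{error}
\frac{DB}U=\frac1\lambda+\frac{4\lambda D^2\log N}N+\frac{Dk}{N^2}\le\frac2\lambda+\frac{4\log N}{N^{1/9}},
\end{equation}
which tends to $0$ as $\lambda\to\infty$, uniformly in $D$ and $k$. As $U\ll\lambda^9(D^{10}+D^3k^2)$, it suffices to derive a contradiction from $|\alpha-\omega|\le e^{-U}$ when $\lambda$ is a large enough constant. Note that this inequality forces $\alpha\ne0$.

Put $v(z)=\sigma(z+\omega_1/2)^2$ and $u=vf$. These functions are entire. They satisfy the hypothesis of Lemma \ref{aux}, by Proposition \ref{growth} and the bound $|\wp(z)|\ll\dist(z,\Omega)^{-2}$. Let $P$ be given by that lemma with our $L$ and with $R=(1+|\omega|)N$. We shall show that the polynomials $A_s(x)=F_x^{(s)}(0)$ satisfy
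\begin{equation}\label{vanish}
A_s(n\alpha)=0\qquad\text{for all integers }0\le s\le T,\ 1\le n\le N.
\end{equation}
This contradicts Lemma \ref{wronskian}.

The differential equation for $f$ gives $A_s(x)=(\delta^sP)(x,f(0),0,g_2/2)$, where $\delta$ is the derivation $\partial_X+Z\partial_Y+(6Y^2-V)\partial_Z$ of $\Z[X,Y,Z,V]$. Applied to a polynomial of total degree $j$, this derivation multiplies $\|\cdot\|$ by at most $7j$, raises the total degree by at most one, and does not raise the degree in $X$. So $\delta^sP$ has degree less than $L$ in $X$ and total degree at most $2T$, and $\|\delta^sP\|\le(14T)^T\|P\|\le e^{O(B)}$. Since $H(n\alpha)\le Ne^k$, Liouville's inequality shows that
\begin{equation}\label{lower}
A_s(n\alpha)=0\qquad\text{or}\qquad|A_s(n\alpha)|\ge e^{-O(DB)}.
\end{equation}
The same bounds show that $|A_s'(x)|\le e^{O(B)}$ for $|x|\le R$, whence
\[
|A_s(n\alpha)-A_s(n\omega)|\le e^{-U+O(B)}.
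\]

Now let $|t|\le\min\{1,|\omega_1|/4\}$ and $z=n\omega+t$. Then $|z|\le R$, and $|v(z)|\gg1$ by Proposition \ref{growth}. By periodicity and the choice of $P$,
\[
|F_{n\omega}(t)|=|P(z,f(z))|\le e^{-U+O(L)}.
\]
Cauchy's inequality gives $|A_s(n\omega)|\le s!\,e^{-U+O(L+s)}\le e^{-U+O(B)}$. Therefore $|A_s(n\alpha)|\le e^{-U+O(B)}$. For large $\lambda$, \eqref{error} now excludes the second alternative in \eqref{lower}, and \eqref{vanish} follows.
\end{proof}

We return to the set $\cS$. Put $\Lambda=d^{20}+d^8h^2$.

\begin{prop}\label{far}
If $\lambda$ is a large enough constant then at most two $z\in\cS$ have $Q(z)>\lambda\Lambda$.
\end{prop}

\begin{proof}
Again implied constants are independent of $\lambda$. Let $z$ and $z'$ be such points, with nearest lattice points $\omega=m\omega_1+n\omega_2$ and $\omega'=m'\omega_1+n'\omega_2$. We show that $z'=\pm z$. For large $\lambda$ we have $|\omega|,|\omega'|\gg\sqrt\lambda\,dh$. We assume $n\ne0$; otherwise $m\ne0$, and we exchange the roles of $\omega_1$ and $\omega_2$ in what follows.

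Let $\beta=n'z-nz'$ and $\Delta=mn'-m'n$. By \eqref{key} and \eqref{coords},
\[
|\beta-\Delta\omega_1|=|n'(z-\omega)-n(z'-\omega')|\le e^{-\lambda\Lambda+O(dh)}\le e^{-\lambda\Lambda/2}.
\]
The number $\beta$ has degree at most $d^2$ and height $e^{O(dh)}$. If $\Delta\ne0$ then the same is true of $\beta/\Delta$, and Proposition \ref{measure} gives $|\beta-\Delta\omega_1|\ge|\beta/\Delta-\omega_1|\ge e^{-O(\Lambda)}$. This is impossible for large $\lambda$. So $\Delta=0$. Then $\beta=0$ too, since otherwise $|\beta|\ge e^{-O(d^3h)}$.

With $\theta=n'/n$ we now have $\omega'=\theta\omega$ and $z'=\theta z$, so that $\theta\ne0$ and $z'-\omega'=\theta(z-\omega)$. Subtracting the estimates \eqref{key} for $z$ and $z'$, and using \eqref{coords}, we find
\[
(\theta^2-1)Q(z)=Q(z')-Q(z)=-\log|\theta|+O(dh)=O(dh).
\]
Since $|\omega|^2\ll Q(z)$, it follows that
\[
|\omega'-\omega|\,|\omega'+\omega|=|\theta^2-1|\,|\omega|^2\ll dh.
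\]
One of the two factors on the left is at least $|\omega|\gg\sqrt\lambda\,dh$, so the other is $O(\lambda^{-1/2})$. Being the modulus of a lattice point, it vanishes when $\lambda$ is large. Hence $\theta=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariants}]
By Proposition \ref{measure}, the only algebraic point of $\Omega$ is $0$. So it is enough to count $\cS$. If distinct $z,z'\in\cS$ have the same nearest lattice point, then Liouville's inequality and \eqref{key} give
\[
-3d^2h\le\log|z-z'|\le-\min\{Q(z),Q(z')\}+O(dh).
\]
Hence there is a constant $\kappa$ such that the points of $\cS$ with $Q(z)>\kappa d^2h$ have distinct nearest lattice points. Fix $\lambda$ as in Proposition \ref{far} and divide $\cS$ into three parts.
\begin{itemize}
\item There are $O(d^6h^2)$ points with $Q(z)\le\kappa d^2h$, by Proposition \ref{disk}.
\item There are $O(\Lambda)$ points with $\kappa d^2h<Q(z)\le\lambda\Lambda$, since their nearest lattice points are distinct and have modulus $O(\sqrt\Lambda)$.
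\item There are at most two points with $Q(z)>\lambda\Lambda$.
\end{itemize}
The total is $O(\Lambda)$, as claimed.
\end{proof}

\section{A variant}

The proofs are now complete, but the exponent of $d$ can be lowered at the price of a citation. By \cite[Theorem 1.6]{DH}, in the form given in \cite[Lemma 4.1]{BCJ}, Proposition \ref{measure} holds for $D,k\ge2$ with $D^4(\log D)^2k$ in place of $D^{10}+D^3k^2$. We applied it with $D=d^2$ and $k\ll dh$, and otherwise needed only $\Lambda\ge d^6h^2$. So, for $d\ge2$, the same argument gives Theorem \ref{invariants} with the bound
\[
c\bigl(d^9(\log d)^2\log H+d^6(\log H)^2\bigr).
\]

\end{document}
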